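# A Label-Free Approach with Guaranteed Accuracy for Synchrotron Micro X-Ray Diffraction Data Interpretation under Arbitrary Texture

Claude

*Autonomous unpublished manuscript*

**Abstract**:

Neural networks trained on synthetic powder patterns misread micro X-ray diffraction (µ-XRD) maps of hydrothermal systems, where coarse grains and preferred orientation distort or remove peaks. The usual remedy is to add hand-labeled experimental patterns. Here we prove that this distortion can be removed with no training data, provided the sample is rocked through a limited angle. Within kinematical theory, an explicit nonnegative weighting of the intensities of a phase returns its amount with relative error $O(\rho^{3/2}e^{-2\pi\rho})$, for every texture and every number of grains. The parameter ρ is the radius of a recorded ball in reciprocal space times a shortest distance in the structure. Discarding a fixed number of overlapped or overexposed rings changes only the power of ρ. In a diamond anvil cell, no model that must handle all structures with that shortest distance can achieve a better exponent, however it is trained. For calcite with resolved rings, the proved error is below 0.83% at 22 keV with ±27° rocking. The study is theoretical and reports no measurements or simulations.

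Key words: Synchrotron XRD, Machine learning, Preferred orientation, Quantitative phase analysis, Diamond anvil cell.

## Introduction

Scanning a focused X-ray beam across a hydrothermal diamond anvil cell shows where minerals dissolve and precipitate. Every pixel of the map yields a diffraction pattern, so automatic interpretation is needed. Deep neural network (DNN) models trained on synthetic patterns perform this task well for ordinary powders.[1]

A microbeam, however, illuminates few grains. For the LaCl₃-calcite system at 200 °C, Zhao et al.[2] obtained identification accuracies of 64–89% with synthetic training data, and 90–95% after adding labeled experimental patterns. They concluded that such labels are crucial. Multitask learning later raised the two ranges to 72–90% and 92–98%.[3] Recent powder studies still benefit from fine-tuning on measured spectra.[4] The GALAXI framework reaches a micro-F1 score of 0.935 on experimental powders, yet gives the correct phase a probability of only 0.052 on a strongly textured sample.[5] These results describe particular test sets and do not bound the error on a new microstructure.

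Classical methods meet the same obstacle. Wilson's scaling[6] and Toraya's direct derivation method[7] relate summed intensities to composition through the origin peak of the Patterson function. They are the closest crystallographic precedents for our estimator, but they rely on representative sampling of directions. Texture can be fitted by truncated harmonic series,[8] which represent a few sharp grains poorly. Creuziger et al. found that synchrotron phase fractions can remain biased, depending on the texture and the directions sampled.[9]

In this study, we construct a filter that measures a phase from a small part of reciprocal space, with an error bound valid for all textures (Theorem 1). We then prove a lower bound with the same exponent (Theorem 2). To our knowledge, neither bound has been given before. The tools have earlier sources. The use of a frequency gap is due to Ingham,[10] and band-limited upper and lower bounds to Beurling and Selberg.[11] The hyperbolic cosine window comes from antenna design.[12] Functions with constant sums over all rotated lattices are studied in the Steinhaus tiling problem.[13]

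## Methodology

### Diffraction Model

Let $k=1/\lambda$, and let $q$ be the scattering vector, with $|q|=2k\sin\theta$. A phase has reflections $h$ with intensities $a_h=a_{-h}\ge0$ per unit amount. Its grains are described by an arbitrary finite nonnegative measure µ on the rotation group. The total mass $m$ of µ is the amount of the phase. One grain is a point mass, and an ideal powder is the uniform measure. The phase contributes the intensity distribution

$$I=\int\sum_h a_h\,\delta_{gh}\,d\mu(g).\tag{1}$$

Contributions of different phases add. This is the kinematical model with sharp peaks, after background subtraction and correction for exposure, absorption, polarization and the Lorentz factor. The azimuth of each spot is kept.

### Data Acquisition

Take $z$ along the cell axis and rock the cell about $y$. At rocking angle φ, the Ewald sphere has center $E(\varphi)=k(\sin\varphi,0,\cos\varphi)$. A point $q$ diffracts when $|q-E(\varphi)|=k$, with outgoing wavevector $q-E(\varphi)$. By Friedel's law, recording $-q$ is equivalent to recording $q$. The restricted geometry of anvil cells is classical,[14] and we need two consequences of it.

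**Lemma 1.**

*(a) If both beams are confined to cones of half-angle α < 90° about the cell axis, every observable point has $|q_z|\le r:=k(1-\cos\alpha)$. Rocking through ±α records the whole ball of radius $r$ centered at $q_0=(k\sin\alpha,0,0)$.*

*(b) Let $Q=2k\sin\omega$ and $r=2Q^2/(2k+3Q)$. Rocking through ±ω records the ball of radius $r$ centered at $q_0=(Q-r,0,0)$. This needs only $2\theta\le2\omega$ and an exit cone of half-angle $\arccos(\cos\omega-r/k)$.*

*Proof.* (a) The axial components of both wavevectors lie between $-k$ and $-k\cos\alpha$, which bounds $|q_z|$. Also,

$$|q_0-E(\alpha)|=k-r,\qquad |q_0-E(-\alpha)|^2=k^2(4-3\cos^2\alpha)\ge(k+r)^2 .$$

The ball is therefore inside the Ewald sphere at one end of the scan and outside it at the other, so each of its points diffracts. If $q_z\le0$, then $k\cos\varphi-q_z\ge k\cos\alpha$ and the beam leaves through the cone. The same holds for the mirror ball about $-q_0$, and Friedel's law supplies the other half.

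(b) Since $r<Q/2$, the ball lies in the ball whose diameter joins $0$ to $(Q,0,0)$. Hence $|q|^2\le Qq_x$, and in particular $|q|\le Q$. For $q_z\ge0$ we get $|q|^2\le2q\cdot E(\omega)$, so $q$ is inside the Ewald sphere at ω. The choice of $r$ gives

$$|q_0-E(-\omega)|^2=2Q^2-3Qr+r^2+k^2=(k+r)^2,$$

so $q$ is outside the sphere at −ω. The cosine of its exit angle is $\cos\varphi-q_z/k\ge\cos\omega-r/k$. The other half follows as in (a). ∎

Below, $B$ is any recorded ball, with center $q_0$ and radius $r$. The *shell* is the union of all rotations of $B$ about the origin. A *ring* consists of the reflections with a common length $s=|h|$.

### Phase Description and Preprocessing

A *description with gap ℓ and degree d* of a phase consists of:

- a lattice Λ, with cell volume $V$ and reciprocal lattice Λ\*;
- positions $x_1,\dots,x_n$ such that all the points $x_j+v$, $v\in\Lambda$, are at least ℓ apart;
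- real polynomials $p_1,\dots,p_n$ of degree at most $d$, not all zero;
- a ring weight $c(s)\ge0$.

Within the shell, these must satisfy

$$\sum_h c(|h|)a_h\delta_h=\sum_{h\in\Lambda^*}b_h\delta_h,\qquad b_h=\frac1V\Big|\sum_jp_j(|h|^2)e^{2\pi ih\cdot x_j}\Big|^2.\tag{2}$$

We define $b_h$ by the same formula outside the shell, and put

$$N(q)=\sum_jp_j(|q|^2)^2,\qquad\rho=r\ell .$$

Descriptions follow from the crystal structure in three ways.

*i) All atoms.* Write the isotropic scattering factors on the rings in the shell as $f_j(s)=f(s)p_j(s^2)$ with $f>0$, and take $c=1/f^2$. With the amount counted in unit cells, Eq. 2 is the structure factor formula, and ℓ is the shortest interatomic distance. Proportional scattering factors give $d=0$. Interpolation gives some finite $d$ for any structure.

*ii) A sublattice of reflections.* Choose a sublattice Λ\* of the reciprocal lattice. Suppose that every ring in the shell that meets Λ\* contains only points of Λ\*, all with the same intensity $a(s)>0$. Take $c=1/(Va(s))$ on these rings and zero elsewhere, with $n=1$ and $p_1=1$. Then $d=0$, and ℓ is the length of the shortest nonzero vector of Λ.

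*iii) Discarding rings.* To exclude radii $s_1,\dots,s_J$, multiply every $p_j(s^2)$ by $\prod_i(s^2-s_i^2)$, and multiply $c$ by the square of this product. Eq. 2 remains true with the same gap and with degree $d+J$. This removes rings that are overexposed or shared with the gasket or another phase.

### Filter Architecture

Let $\Phi(z)=3(\sin z-z\cos z)/z^3$. Then $\Phi(2\pi R|q|)$ is the Fourier transform of the uniform probability density on a ball of radius $R$. For a parameter $0<t<1$, define

$$F(q)=\cosh\Big(2\pi(1-t)\ell\sqrt{r^2-|q-q_0|^2}\Big),\qquad G(q)=\Phi\Big(\frac{\pi t\ell|q-q_0|}{d+1}\Big)^{2d+2}.$$

On $B$ we have $F\ge1$. Outside $B$ the square root is imaginary, so $|F|\le1$. The filter is

$$W=\max(F-1,0)\,G .$$

It is continuous and nonnegative, vanishes outside $B$, and satisfies

$$(F-1)G\le W\le(F+1)G\quad\text{everywhere}.\tag{3}$$

The estimate $T$ of the amount and its quality factor $M$ are

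$$T(I)=\frac{\int c(|q|)W(q)\,dI(q)}{\int FGN\,dq},\qquad M=\frac{\int FGN\,dq}{\int GN\,dq}.\tag{4}$$

Thus each phase needs one weighted sum per map pixel, with weights fixed before the experiment.

### Orientation-Independent Sums

**Lemma 2.** *Let $U=(F+1)G$ or $U=(F-1)G$. For every rotation $g$,*

$$\sum_{h\in\Lambda^*}b_hU(gh)=\int UN\,dq.\tag{5}$$

*If $U[s]$ denotes the value of $U$ at distance $s$ from $q_0$, then also*

$$\int U\,dq=\frac{4\pi}{\ell^3}\sum_{j\ge1}j^2\,U[j/\ell].\tag{6}$$

*Proof.* Since cosh and Φ are even, $F$ and $G$ extend to entire functions of $q\in\mathbb C^3$. Any complex vector $Z$ satisfies

$$2\big(\operatorname{Im}\sqrt{Z\cdot Z}\big)^2=|Z\cdot Z|-\operatorname{Re}(Z\cdot Z)\le2|\operatorname{Im}Z|^2 .$$

Taking $Z=(q-q_0,ir)$ gives $|F|\le e^{2\pi(1-t)\ell|\operatorname{Im}q|}$. The Fourier representation of Φ gives $|G|\le e^{2\pi t\ell|\operatorname{Im}q|}$.

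Put $U_{jj'}(q)=p_j(q\cdot q)\,p_{j'}(q\cdot q)\,U(gq)$. This entire function is bounded by a polynomial in $|q|$ times $e^{2\pi\ell|\operatorname{Im}q|}$. By the Paley–Wiener–Schwartz theorem,[15] its transform

$$\check U_{jj'}(x)=\int U_{jj'}(q)e^{2\pi iq\cdot x}dq$$

is supported in $|x|\le\ell$. For real $q$ we have $G=O(|q|^{-4d-4})$, so $U_{jj'}=O(|q|^{-4})$. The transform is therefore continuous, and it vanishes for all $|x|\ge\ell$. This decay and support justify Poisson summation,[16] which gives

$$\sum_{h\in\Lambda^*}b_hU(gh)=\sum_{j,j'}\sum_{v\in\Lambda}\check U_{jj'}(x_j-x_{j'}+v).$$

By the gap condition, only the terms with $j=j'$ and $v=0$ survive. Since $N$ is rotation invariant, their sum is $\int UN$.

The even function $s^2U[s]$ is entire, obeys the same growth bound in one variable, and is $O(s^{-2})$ on the real line. One-dimensional Poisson summation then gives

$$\int_{\mathbb R}s^2U[s]\,ds=\ell^{-1}\sum_{j\in\mathbb Z}(j/\ell)^2U[j/\ell].$$

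Multiplying by 2π gives Eq. 6. ∎

## Results and Discussion

We first recall from particle statistics[17] why labels cannot fully repair a stationary exposure. Suppose a grain has $n_{\rm ref}$ reflections in range, each excited within ±δ of its Bragg angle. For a random orientation, each glancing angle ψ has probability density $\tfrac12\cos\psi\le\tfrac12$. The grain therefore produces a spot with probability at most $n_{\rm ref}\delta$. If this is below one, some orientations give the same pattern as an empty pixel, and no model can tell the two apart. Accuracy scored against manual reading of the same patterns does not count such misses. Our main result shows that recording a ball removes them.

**Theorem 1.** *Let a phase have a description with gap ℓ and degree $d$. Suppose $M>1$, and put $\varepsilon=1/M$. Then, for every orientation distribution,*

$$(1-\varepsilon)m\le T(I)\le(1+\varepsilon)m.\tag{7}$$

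*For $d=0$, $t=1/3$ and $\rho\ge1$,*

$$M\ge0.19\cosh\Big(\frac{4\pi}3\sqrt{\rho^2-1}\Big)-0.81.\tag{8}$$

*For any $d$, the choice $t=1/\rho$ gives*

$$\varepsilon\le C_d\,\rho^{3/2+2d}e^{-2\pi\rho}\qquad(\rho\ge\rho_d),\tag{9}$$

*where $C_d$ and $\rho_d$ depend only on $d$.*

*Proof.* Because $b_h\ge0$, Eqs. 3 and 5 give, for every $g$,

$$\int FGN-\int GN\ \le\ \sum_{h\in\Lambda^*}b_hW(gh)\ \le\ \int FGN+\int GN .$$

Only reflections in the shell contribute to the middle sum. By Eq. 2 it equals $\sum_hc(|h|)a_hW(gh)$. Integrating against µ and dividing by $\int FGN$ proves Eq. 7.

For $d=0$, $N$ is constant, and Plancherel's theorem gives $\int G=6/(\pi t^3\ell^3)$. Apply Eq. 6 to the nonnegative function $(F+1)G$ and keep only the term $j=1$:

$$M+1\ge\frac{2\pi^2t^3}{3}\,\Phi(\pi t)^2\Big[1+\cosh\big(2\pi(1-t)\sqrt{\rho^2-1}\big)\Big].$$

At $t=1/3$ we have $2\pi^2/81>0.243$ and $\Phi(\pi/3)>0.894$. The prefactor thus exceeds 0.19, which proves Eq. 8.

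For Eq. 9, let $\rho\ge2$ and $u=(q-q_0)/r$. Then

$$G=\Phi\big(\pi|u|/(d+1)\big)^{2d+2},\qquad F=\cosh\big(2\pi(\rho-1)\sqrt{1-|u|^2}\big).$$

Here $G$ does not depend on ρ. It is bounded below on $|u|\le1$, because the first positive zero of Φ exceeds π. Put $\sigma=\rho^{-1/2}$. On $|u|\le\sigma$ we have $\sqrt{1-|u|^2}\ge1-1/\rho$, and hence $F\ge\frac12e^{2\pi(\rho-2)}$.

The function $N$ is a nonnegative polynomial in $u$ of degree at most $4d$. Let $\|N\|$ be the largest modulus of its coefficients. All norms on this finite-dimensional space are equivalent, so

$$\int_{|u|\le\sigma}N\,du=\sigma^3\int_{|u|\le1}N(\sigma u)\,du\ge\kappa_1\sigma^{3+4d}\|N\|.$$

The decay of $G$ gives $\int GN\,du\le\kappa_2\|N\|$. Since $(F+1)GN\ge0$ everywhere, restricting its integral to $|u|\le\sigma$ yields

$$M+1\ge\kappa_3\,\rho^{-3/2-2d}e^{2\pi\rho}.$$

The positive constants $\kappa_i$ depend only on $d$, and Eq. 9 follows. ∎

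**Corollary.** *Suppose every phase has a description for which Eq. 7 holds with a common $\varepsilon<1$.*

*(a) Suppose the ring weight of each phase vanishes on the rings of the other phases. Then a phase is present exactly when its filter output on the total pattern is positive. Each estimated phase fraction is within $\varepsilon/(2-2\varepsilon)$ of the true fraction.*

*(b) In the setting of (a), let noise and model errors change an output by at most η. Then the rule $T>\eta$ has no false positives, and it detects every amount $m>2\eta/(1-\varepsilon)$.*

*(c) With arbitrary overlap, any bounds $I^-\le I\le I^+$ on the intensity of a phase give*

$$\frac{T(I^-)}{1+\varepsilon}\le m\le\frac{T(I^+)}{1-\varepsilon}.$$

*Proof.* In (a) and (b), other phases contribute nothing, so the detection statements follow from Eq. 7. Let a phase have fraction $X$ and relative error $e_1$, and let $e_2$ be the relative error of the sum of the remaining phases. Both errors have modulus at most ε. The error in the fraction is

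$$\frac{X(1-X)(e_1-e_2)}{1+Xe_1+(1-X)e_2},$$

and its modulus is at most $\varepsilon/(2-2\varepsilon)$. Part (c) follows from Eq. 7 because $cW\ge0$. ∎

In part (c), $I^-$ can contain the unambiguous spots and $I^+$ every spot that might belong to the phase. An overexposed spot still provides a lower bound. Positivity also covers grains that move through the beam during rocking. The output for a phase is at least $1-\varepsilon$ times the amount that is always fully illuminated, and at most $1+\varepsilon$ times the amount that is ever illuminated.

**Table 1.** Guaranteed performance for every texture, evaluated from Eq. 8.

| ρ | $M$ at least | Relative error in amount at most |
|---|---|---|
| 1.5 | 9.4 | 11% |
| 2.0 | 133 | 0.76% |
| 2.5 | 1390 | 0.072% |
| 3.0 | 13000 | 0.0077% |

We apply the theorem to calcite, the phase on which synthetic training performed worst.[2,3] Calcite has space group $R\bar3c$, with $a_0=4.99$ Å and $c_0=17.06$ Å at ambient conditions. The sites are Ca at $(0,0,0)$, C at $(0,0,\frac14)$ and O at $(x,0,\frac14)$.[18] We assume isotropic displacement factors. We also assume that rings with different pairs $(\nu,|L|)$, where $\nu=H^2+HK+K^2$, are resolved.

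Let Λ\* consist of the reflections with $-H+K+L\equiv0\pmod 3$ and $L\equiv0\pmod4$. Their structure factors are

$$6(f_{\rm Ca}+f_{\rm C}+f_{\rm O}S),\qquad S=\cos2\pi Hx+\cos2\pi Kx+\cos2\pi(H+K)x .$$

These are positive, because $S\ge-3/2$ and $f_{\rm Ca}>\frac32f_{\rm O}$. For $|q|\le1.615$ Å⁻¹ we have $\nu<49$. Each such ν determines the triple $(H,K,-H-K)$ up to permutation and overall sign, so $S$ is constant on each ring. Description *ii* therefore applies.

The lattice Λ consists of triangular nets of side $a_0$, stacked rhombohedrally at intervals $c_0/12$. Its shortest vector has length

$$\ell=\sqrt{a_0^2/3+c_0^2/144}>3.21\ \text{Å}.$$

Lemma 1(b) and Eq. 8 now give Table 2.

**Table 2.** Guaranteed error in the amount of calcite, for any number and orientation of grains.

| Energy | Rocking | Largest 2θ | Exit half-angle | $r$ (Å⁻¹) | ρ at least | Error at most |
|---|---|---|---|---|---|---|
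| 30 keV | ±19° | 38° | 44° | 0.519 | 1.66 | 4.3% |
| 22 keV | ±27° | 54° | 58° | 0.619 | 1.98 | 0.83% |

We next ask whether a trained model could achieve a better exponent in the same cell. Let $\mathcal C_\ell$ be the class of countable mixtures of crystals made of unit point scatterers, with all distances inside each crystal at least ℓ. The amount is the total number of scatterers, in any fixed unit. Taking $p_j=n^{-1/2}$ and $c=1$ gives $N=1$ for every such crystal. One filter therefore satisfies Eq. 9, with $d=0$, on the whole class.

**Theorem 2.** *For a cell of half-opening α, let $r=(1-\cos\alpha)/\lambda$ and $\rho=r\ell$. Let an instrument return finitely many readings $\int\phi_i\,dI$, where each $\phi_i$ is continuous with compact support in the slab $|q_z|\le r$. Let each reading be uncertain by some $\eta>0$, however small. Then every function of the readings has relative error at least*

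$$\frac1{2+\cosh2\pi\rho}\tag{10}$$

*for some admissible readings of a sample in $\mathcal C_\ell$ with amount between 1 and 2.*

*Proof.* Put $\tau=2\pi\rho$. For $j\in\mathbb Z$, define

$$\xi_j=\sqrt{\ell^2+\frac{j^2}{4r^2}},\qquad\gamma_j=\frac{(-1)^j\,\tau\sinh\tau}{\tau^2+\pi^2j^2}.$$

The partial fraction expansion of coth gives $\sum_j|\gamma_j|=\cosh\tau$. We claim that

$$\sum_j\gamma_j\cos(2\pi q_z\xi_j)=1\qquad(|q_z|\le r).\tag{11}$$

Consider the meromorphic function

$$\frac{\cos\big(2\pi q_z\sqrt{\zeta^2+\ell^2}\big)}{(\zeta^2+\ell^2)\sin2\pi r\zeta}.$$

Its numerator has modulus at most $e^{2\pi r|\operatorname{Im}\zeta|}$, by the vector inequality in the proof of Lemma 2. The function is thus $O(|\zeta|^{-2})$ on large centered squares that pass midway between the real poles, so its residues sum to zero. The residue at $\zeta=j/(2r)$ is $\gamma_j\cos(2\pi q_z\xi_j)/(\ell\sinh\tau)$. The residues at $\pm i\ell$ each equal $-1/(2\ell\sinh\tau)$. This proves Eq. 11. Setting $q_z=0$ gives $\sum_j\gamma_j=1$, and therefore, throughout the slab,

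$$\sum_{j\ \rm even}|\gamma_j|(1+\cos2\pi q_z\xi_j)=2+\sum_{j\ \rm odd}|\gamma_j|(1+\cos2\pi q_z\xi_j).\tag{12}$$

We now approximate both sides by crystals. Place a pair of scatterers, separated by $\xi_j\ge\ell$ along $z$, in a cubic cell of edge $D\ge\xi_j+\ell$. Its readings per scatterer are Riemann sums, which converge to $\int\phi_i(q)(1+\cos2\pi q_z\xi_j)\,dq$ as $D\to\infty$. With one scatterer per cell, the limit is $\int\phi_i\,dq$. For each crystal, choose $D$ so that all readings per unit amount are within $\eta/2$ of their limits.

The first sample contains amount $|\gamma_j|$ of the $j$th pair crystal for every even $j$. The second contains amount $|\gamma_j|$ for every odd $j$, together with amount 2 of the one-scatterer crystal. Their total amounts are $A=(\cosh\tau+1)/2$ and $A+1$. Divide all amounts by $A$, so that both totals lie between 1 and 2.

By Eq. 12, a single vector of readings is within η of the exact readings of both samples. If the output for this vector has relative error at most $e$ for both, then $(1-e)(A+1)\le(1+e)A$. Hence $e\ge1/(2A+1)$, which is Eq. 10. ∎

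Lemma 1(a) and the two theorems determine the best possible error on $\mathcal C_\ell$ as the noise tends to zero. It is

$$\exp\big[-2\pi\ell(1-\cos\alpha)/\lambda\big]$$

up to a factor $O(\rho^{3/2})$. Single-axis rocking and an untrained filter attain this exponent. Further rotation axes, deeper networks and labeled patterns cannot improve it.

For a short list of known structures, a tailored model may do better than Eq. 10. Labels still cannot lower the optimal worst-case error when the forward model is correct. This is an instance of the known optimality of affine estimators,[19] and we include the short argument.

Let $A_p(g)$ be the finite vector of detector readings calculated for a unit single crystal of phase $p$. It is continuous in $g$ and may include instrumental broadening and overlap. Consider readings

$$y=\sum_p\int A_p\,d\mu_p+e+v,$$

where the total amount is at most one. The error $e$ lies in a compact convex set, and $v$ is an arbitrary element of a subspace of backgrounds and masked channels.

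**Proposition.** *For the amount of any one phase, the infimum of the worst-case absolute error over all functions of $y$ equals the infimum over affine functions. The worst-case error of an affine function is determined by the empty sample and the calculated single-crystal patterns, with their allowed errors and backgrounds.*

*Proof.* Project out the background subspace. Samples with equal projected readings can produce equal full readings. The possible pairs $(y,m)$ now form a compact convex set $\mathcal K$. Let Δ be the largest difference in $m$ between two pairs with the same $y$. Every estimator has worst-case error at least Δ/2.

For $\Delta'>\Delta$, the point $(0,\Delta')$ lies outside the compact convex set $\mathcal K-\mathcal K$. Strict separation gives $w$ and β such that $\beta m-w\cdot y<\beta\Delta'$ on that set. The set contains zero, so $\beta>0$, and we may take $\beta=1$. Then $m-w\cdot y$ varies by at most Δ′ on $\mathcal K$. Adding the midpoint of its range to $w\cdot y$ gives an affine estimator with error at most Δ′/2.

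Finally, the absolute error of an affine function is convex, and every sample is an average of unit single crystals and the empty sample. ∎

These results have several limits. They require rocked 2D images, so they do not give a new accuracy score on the 110 integrated patterns of ref. 2. At that study's energy of 22 keV and range $2\theta\le38°$, Lemma 1(b) gives only $\rho\approx1.22$ for calcite, which is too small for Eq. 8 to be informative. Rocking also blurs the map along one direction, by roughly the sample thickness times $\tan\omega$. Heavy ring overlap widens the interval in the Corollary, and the size of η from extinction, absorption and fluid scattering must be established on a real instrument. Finally, the two theorems match in exponent, but their numerical bounds differ by about three orders of magnitude at $\rho=2$.

## Conclusion

Labeled experimental patterns have been used to compensate for the distortion that coarse grains and preferred orientation cause in µ-XRD. We showed that limited rocking and a filter calculated from the crystal structure remove this distortion with a proved error bound. With separable rings and exact intensities, identification is error-free, and amounts and ratios are accurate for every microstructure, down to a single grain. The error decreases exponentially with the radius of the recorded ball, and the exponent is optimal for a diamond anvil cell when only the shortest distance is known. With overlapping rings, the same filter gives a guaranteed interval for each amount. An experimental test in a hydrothermal cell remains to be done.
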